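# Differential restriction categories embed in smooth toposes, but tangent categories need not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cockett, Cruttwell and Gallagher proved that differential restriction structure lifts to the join completion and to the classical completion. We show that it lifts to a category of partial maps in a Grothendieck topos with a Kock–Lawvere line. This adds function spaces and arbitrary joins, and complements can be added at the same time. Both earlier theorems follow by passing to subcategories. In characteristic zero, the full Kock–Lawvere axiom holds and all manifolds over the given category become microlinear. Over the reals, the topos can be taken well adapted. This answers a question of Garner positively for tangent categories of manifolds over real differential restriction categories. For general tangent categories we answer it negatively, even for faithful functors and real tangent bundles.

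## 1. Introduction

### 1.1 Previous results

Differential restriction categories (DRCs) axiomatize partial smooth maps. The lifting theorems of [CCG, §§5–6] state that if $\mathbb X$ is a DRC, then so is its join completion $\mathbf{Jn}(\mathbb X)$. If $\mathbb X$ has joins, its classical completion $\mathbf{Cl}(\mathbb X)$ is also a DRC.

Neither completion adds objects, and the second generally has only finite joins. For example, for smooth maps, the rational singletons in $\mathbb R$ have no join among Boolean combinations of open sets.

The strongest later results that I know are these.

* Splitting restriction idempotents gives a generalized DRC [Cr]. Grandis's manifold completion [Gr] gives tangent structure [CC].
* A join restriction category embeds in partial maps of sheaves [Li]. Derivatives are not considered there.
* A small cartesian differential category, where all maps are total, embeds fully in a cartesian closed one [GL].
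* The standard model of partial smooth maps can be interpreted in partial maps of a well-adapted topos [CGM].
* A small tangent category embeds fully in a representable tangent category [Ga]. Representability yields a first-order Kock–Lawvere rig under mild hypotheses [CC, §5], but this does not supply a topos or microlinearity.

Garner [Ga, §1] raises the question of whether every tangent category embeds in the microlinear objects of a well-adapted model of synthetic differential geometry. He suggests that this is "probably too much to ask". An obvious necessary condition is that the tangent bundles be real vector bundles.

### 1.2 Definitions

We compose from right to left. We write $Df(a;v)$ for the derivative at $a$ in direction $v$. A DRC is a cartesian left additive restriction category with an operator $D$ satisfying the following axioms, numbered as in [CCG].

* **DR1, DR2.** $Df(a;v)$ is additive in $f$ and in $v$.
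* **DR3, DR4.** $D\pi(a;v)=\pi(v)$ for projections, and $D$ commutes with pairing.
* **DR5.** $D(gf)(a;v)=Dg(f(a);Df(a;v))$.
* **DR6.** $DDf((a,v);(0,w))=Df(a;w)$.
* **DR7.** $DDf((a,v);(u,0))=DDf((a,u);(v,0))$.
* **DR8.** A restriction idempotent $e$ has $De(a;v)=v$ on its domain.
* **DR9.** $Df(a;v)$ is defined exactly where $f(a)$ is.

An *open* of $A$ is a pair $U=(A,e)$ with $e$ a restriction idempotent. Let $\mathcal C$ be the category of opens. Its maps $(A,e)\to(B,e')$ are the $f:A\to B$ with $\bar f=e$ and $e'f=f$. Put $A(Z)=\mathcal C(Z,(A,1))$, a commutative monoid.

Throughout, **$k$ is either $\mathbb N$ or a field of characteristic zero**. A DRC is *$k$-linear* if the monoids $A(Z)$ carry $k$-module structures for which precomposition, the projections, $f\mapsto Df$ and $v\mapsto Df(a;v)$ are linear. Every DRC is $\mathbb N$-linear. It is $\mathbb Q$-linear exactly when each $A(Z)$ is a uniquely divisible group.

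For a field $k$, let $\mathcal W_k$ be the category of all Weil algebras, that is, finite-dimensional commutative algebras $W=k\oplus\mathfrak m$ with $\mathfrak m$ nilpotent. Let $\mathcal W_{\mathbb N}$ consist of the finite tensor products of the rigs
$$W_n=\mathbb N[x_1,\dots,x_n]/(x_ix_j:i\le j).$$
In both cases $\otimes$ is the coproduct. The *cubes* are $E_n=k[\varepsilon_1,\dots,\varepsilon_n]/(\varepsilon_i^2)$.

Let $R$ be a commutative $k$-algebra in a Grothendieck topos $\mathcal E$. Write $S_W$ for the object of $k$-algebra maps $W\to R$. In particular we have
$$\Delta=\{d:d^2=0\},\qquad \Delta(2)=\{(d_1,d_2)\in\Delta^2:d_1d_2=0\}.$$
We use the following standard notions [Ko, MR].

* An $R$-module $V$ is *Euclidean* if evaluation $V\otimes_kW\to V^{S_W}$ is invertible for all $W\in\mathcal W_k$.
* $(\mathcal E,R)$ is a *$k$-model* if $R$ is Euclidean. For a field, this is the full Kock–Lawvere axiom.
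* A subobject $P\subseteq Q$ is *étale* if $P^{S_W}=P\times_QQ^{S_W}$ for all $W$.
* $M$ is *microlinear* if $M^{S_W}\cong\lim M^{S_{W_j}}$ for every finite cone $(W\to W_j)$ of Weil algebras for which this holds with $M=R$.
* An $\mathbb R$-model is *well adapted* if $R$ is the image of $\mathbb R$ under a fully faithful functor from smooth manifolds that preserves the terminal object, transversal pullbacks and open covers.

Let $\mathrm{Euc}(\mathcal E)$ be the category of Euclidean modules and partial maps with étale domain. The maps need not be linear.

A *differential functor* preserves restriction, finite products, sums, zeros and $D$. An *embedding* is a faithful differential functor $\iota$ such that every map $\iota A\to\iota B$ with domain of the form $\iota e$ is in its image.

### 1.3 New results

Let $\mathbb X$ be a small $k$-linear DRC. Give $\mathcal C$ one of two coverages:

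* the *trivial coverage*;
* if $\mathbb X$ has arbitrary joins, the *join coverage*, in which a family of opens covers its join.

**Theorem A.** There are a $k$-model $\mathcal E$ and a fully faithful functor $\iota:\mathcal C\to\mathcal E$ with the following properties.

1. $\mathrm{Euc}(\mathcal E)$ is a DRC with arbitrary joins. Its objects are closed under limits of modules and under $V\mapsto V^P$ for every $P\in\mathcal E$.
2. $\iota$ induces an embedding $\mathbb X\to\mathrm{Euc}(\mathcal E)$.
3. For the trivial coverage, $\iota$ extends to an isomorphism of $\mathbf{Jn}(\mathbb X)$ with a differential restriction subcategory of $\mathrm{Euc}(\mathcal E)$.
4. For the join coverage, $\iota$ preserves joins. It extends fully faithfully to manifolds over $\mathbb X$ and their total maps, and takes the tangent bundle to $(-)^\Delta$.
5. If $k$ is a field, all Euclidean modules, their étale subobjects and these manifolds are microlinear.

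**Theorem B.** There is a $k$-model $\mathcal E^b$ such that $\mathrm{Euc}(\mathcal E^b)$ has all the properties in A(1) and is also classical. There is a faithful differential functor $\mathrm{Euc}(\mathcal E)\to\mathrm{Euc}(\mathcal E^b)$ preserving arbitrary joins. For the join coverage, the composite with $\iota$ extends to an isomorphism of $\mathbf{Cl}(\mathbb X)$ with a differential restriction subcategory of $\mathrm{Euc}(\mathcal E^b)$.

With $k=\mathbb N$, these theorems apply to every small DRC. They contain both lifting theorems of [CCG], which we do not use. Large categories are handled by enlarging the universe.

**Theorem C.** A small DRC embeds in $\mathrm{Euc}(\mathcal F)$ for some well-adapted model $\mathcal F$ if and only if it admits an $\mathbb R$-linear structure. If it is $\mathbb R$-linear and has joins, its tangent category of manifolds embeds fully in the microlinear objects of such a model.

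**Theorem D.** There is a small tangent category, whose tangent bundles are naturally real vector bundles, that has no faithful strong tangent functor to the microlinear objects of any topos with a ring satisfying the full Kock–Lawvere axiom.

Proposition 8 shows that, for general DRCs, $\mathcal W_{\mathbb N}$ cannot be enlarged even by $\mathbb N[t]/(t^3)$.

The prolongation in §3 adapts Weil's [We]. The site in §4 is modelled on Dubuc's Cahiers topos [Du] and on the presheaves of [Ga]. Since a DRC need not contain a line object, $R$ is adjoined by the construction.

## 2. Euclidean modules

The next argument is the usual synthetic one; compare [CC, CGM]. We include it because we need it for partial maps and without subtraction.

**Proposition 1.** In any $k$-model, $\mathrm{Euc}(\mathcal E)$ is a $k$-linear DRC, closed under limits of modules and under $V\mapsto V^P$. It has arbitrary joins if étale subobjects are closed under unions.

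*Proof.* The functors $(-)\otimes W$, which is a finite power, and $(-)^{S_W}$ commute with limits and exponentials. This gives the closure properties. Étale monos are closed under composition and pullback, so we obtain a cartesian restriction category. Maps are added pointwise on the intersection of their domains. The assertion about joins holds because unions in $\mathcal E$ are effective and stable under pullback.

We reason internally. Let $f$ have étale domain $P\subseteq V$. For $a\in P$, $v\in V$ and $d\in\Delta$, we have $a+dv\in P$. Define $Df$ on $P\times V$ by
$$f(a+dv)=f(a)+d\,Df(a;v)\qquad(d\in\Delta).$$
Uniqueness of coefficients gives DR1, DR3, DR4, DR5 and DR8, as well as homogeneity in $f$ and $v$. DR9 holds by definition.

On $\Delta(2)$, the Euclidean property and restriction to the two axes give
$$f(a+d_1v+d_2w)=f(a)+d_1Df(a;v)+d_2Df(a;w).\tag{1}$$
Taking $d_1=d_2$ gives DR2.

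On $\Delta^2$, the coefficient of $d_1d_2$ in $f(a+d_1v+d_2u+d_1d_2w)$ is $DDf((a,v);(u,w))$. For $w=0$, exchanging $d_1$ and $d_2$ gives DR7. For $u=0$, applying (1) to $(d_1,d_1d_2)\in\Delta(2)$ gives DR6. ∎

## 3. Prolongation by Weil algebras

Let $f:U\to V$ be a map in $\mathcal C$, where $U$ is open in $A$ and $V$ is open in $B$. Define $f^{(n)}:U\times A^n\to B$ by $f^{(0)}=f$ and
$$f^{(n+1)}(a;\vec v,u)=Df^{(n)}((a,\vec v);(u,0)).$$
These maps are symmetric and multilinear in $\vec v$, and satisfy
$$Df^{(n)}((a,\vec v);(u,\vec w))=f^{(n+1)}(a;\vec v,u)+\sum_i f^{(n)}(a;v_1,\dots,w_i,\dots,v_n).\tag{2}$$
These facts are standard [CS, Cr, GL]. DR7 exchanges the last two variables, and symmetry follows by induction. DR2 reduces (2) to one direction at a time. DR6 handles the direction $v_n$, and symmetry handles the others.

For $W\in\mathcal W_k$, put
$$U(Z,W)=\{a\in A(Z)\otimes_kW:\ a_0\text{ factors through }U\},$$
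where $a_0$ is the image of $a$ under the augmentation. As a functor of $Z$, this is represented by $U^W=U\times A^r$, where $r$ is the rank of $\mathfrak m$.

Write $a=a_0+b$ with $b\in A(Z)\otimes\mathfrak m$. If $k$ is a field, extend $f^{(n)}(a_0;-)$ multilinearly over $W$ and define $f^W:U^W\to V^W$ by the finite sum
$$f^W(a)=\sum_n\frac1{n!}f^{(n)}(a_0;b,\dots,b).$$
If $k=\mathbb N$, write $b=\sum b_\mu\mu$, where a *monomial* $\mu$ always means a nonzero monomial other than $1$. Define
$$f^W(a)=\sum_{\{\mu_1,\dots,\mu_n\}}f^{(n)}(a_0;b_{\mu_1},\dots,b_{\mu_n})\,\mu_1\cdots\mu_n,$$
summing over finite sets of monomials.

In both cases $f\mapsto f^W$ is linear and preserves pairing. Open inclusions prolong to inclusions, and a map given by a matrix over $k$ prolongs to the same matrix.

**Lemma 2.** The assignment $(U,W)\mapsto U^W$ is a functor. The reindexing isomorphisms $(U^W)^{W'}\cong U^{W\otimes W'}$ make it an action of $(\mathcal W_k,\otimes)$ on $\mathcal C$.

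*Proof.* We first show that $f^W$ is natural with respect to homomorphisms $\varphi:W\to W'$. For a field, this is immediate from the formula.

For $k=\mathbb N$, write $\varphi(\mu)=\sum c_{\mu\mu'}\mu'$. There is no cancellation in $W'$, so
$$c_{\mu\mu'}c_{\nu\nu'}\,\mu'\nu'\ne0\quad\Longrightarrow\quad\mu\nu\ne0.\tag{3}$$
Both $\varphi(f^W(a))$ and $f^{W'}(\varphi a)$ expand into terms
$$\Big(\prod_i c_{\mu_i\mu_i'}\Big)f^{(n)}(a_0;b_{\mu_1},\dots,b_{\mu_n})\,\mu_1'\cdots\mu_n',$$
indexed by finite sets of pairs $(\mu_i,\mu'_i)$. In the first sum the $\mu_i$ are distinct, and in the second the $\mu_i'$ are distinct. Every monomial has square zero. Hence a term with a repeated $\mu'$ vanishes, and by (3) so does a term with a repeated $\mu$. The two sums therefore agree.

It remains to prove
$$(gf)^W=g^Wf^W,\qquad (f^W)^{W'}=f^{W\otimes W'}.\tag{4}$$
By DR5 and DR8, $T=(-)^{E_1}$ is a functor. Under either definition, the coefficient of $\prod_{i\in I}\varepsilon_i$ in $f^{E_n}(a)$ is
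$$\sum_{\{I_1,\dots,I_m\}\text{ a partition of }I}f^{(m)}(a_0;a_{I_1},\dots,a_{I_m}).$$
Differentiate this using (2). The new index either forms a new block or joins an existing one, so $T(f^{E_n})=f^{E_{n+1}}$. Thus $f^{E_n}=T^nf$, and (4) holds for cubes.

By naturality, the first identity in (4) passes to quotient algebras and subalgebras that split as $k$-modules. Every object of $\mathcal W_{\mathbb N}$ is a split quotient of a cube. Over a field of characteristic zero, every Weil algebra is a quotient of a tensor product of algebras $k[t]/(t^{n+1})$. Each such factor embeds in $E_n$ by $t\mapsto\sum\varepsilon_i$. So the first identity holds for all $W$.

It follows that both sides of the second identity are natural in $W$ and $W'$. The same argument, applied in each variable, proves it. The coherence conditions hold because the isomorphisms only reindex coordinates. ∎

## 4. Proof of Theorem A

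### The site

By Lemma 2, the unit and multiplication of $W$ make $(-)^W$ a monad on $\mathcal C$. Let $\mathcal C_W$ be its Kleisli category, so that $\mathcal C_W(Z,U)=U(Z,W)$. A homomorphism $\varphi:W'\to W$ gives a monad morphism. It therefore gives an identity-on-objects functor $\varphi_*:\mathcal C_{W'}\to\mathcal C_W$, functorially in $\varphi$.

Let $\mathcal S$ have as objects the pairs $(U,W)$. A morphism $(Z,W)\to(U,W')$ is a pair $(g,\varphi)$ with $g\in\mathcal C_W(Z,U)$ and $\varphi:W'\to W$. Composition is
$$(h,\psi)(g,\varphi)=(\varphi_*h\circ g,\ \varphi\psi).$$

Declare that the $(U_i,W)$ cover $(U,W)$ when the $U_i$ cover $U$. The pullback of $(U_i,W')$ along $(g,\varphi)$ is $(g_0^{-1}U_i,W)$. So covers are stable under pullback, and they are closed under composition. Put $\mathcal E=\mathrm{Sh}(\mathcal S)$.

A presheaf $P$ on $\mathcal S$ has *levels* $P_W=P(-,W)$, which are presheaves on $\mathcal C$. Each cover and its pairwise intersections lie in one level. Being a sheaf and being a local isomorphism are therefore levelwise conditions. Hence sheafification, finite limits and colimits are computed levelwise.

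Representables on $\mathcal C$ are sheaves, because for the join coverage a matching family has its join as its unique amalgamation.

Define presheaves on $\mathcal S$ by
$$\iota U(Z,W)=U(Z,W),\qquad \tilde R(Z,W)=W,\qquad \tilde S_{W'}(Z,W)=\mathcal W_k(W',W).$$
The presheaf $\iota U$ is represented by $(U,k)$. It is a sheaf, since its levels are represented by the $U^W$. By Yoneda, $\iota:\mathcal C\to\mathcal E$ is fully faithful. By its definition, it preserves finite products and preimages of opens.

Let $R$ be the sheafification of $\tilde R$. The object $S_W$ is cut out of a finite power of $R$ by finitely many equations. It is therefore the sheafification of $\tilde S_W$.

The object $(Z,W')$ represents $\iota Z\times\tilde S_{W'}$, and $\tilde S_W\times\tilde S_{W'}=\tilde S_{W\otimes W'}$. Thus every sheaf $P$ satisfies
$$(P^{S_W})_{W'}=P_{W\otimes W'}.\tag{5}$$
This has two consequences.

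* **Euclidean criterion.** Under (5), evaluation for an $R$-module $V$ is the scalar multiplication map $V_{W'}\otimes W\to V_{W\otimes W'}$. So $V$ is Euclidean if $V_k\otimes W\to V_W$ is invertible for every $W$.
* **Étale criterion.** A subobject $P\subseteq Q$ is étale exactly when each $P_W$ is the preimage of $P_k$ under $Q_W\to Q_k$.

### Parts (1) and (2)

The level $R_W$ is the constant sheaf on $W$, which equals $R_k\otimes W$. So $\mathcal E$ is a $k$-model. By the étale criterion, unions of étale subobjects are étale. Proposition 1 now gives (1).

The set $\iota A(Z,W)=A(Z)\otimes W$ is a $W$-module. Restriction along $(g,\varphi)$ is the map
$$\sum h_i\otimes w_i\ \longmapsto\ \sum h_i^W(g)\,\varphi(w_i),$$
which is additive and $\varphi$-semilinear. Hence $\iota A$ is an $R$-module. By the two criteria, $\iota A$ is Euclidean and each $\iota U\subseteq\iota A$ is étale.

Send $f:A\to B$ to the partial map $\iota f$ with domain $\iota(A,\bar f)$. This preserves composition, restriction, products, sums and zeros. It is faithful and has the required fullness because $\iota$ is fully faithful on $\mathcal C$. Finally, Lemma 2 gives
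$$f^{E_1\otimes W}(a+\varepsilon v)=(Tf)^W(a,v)=f^W(a)+\varepsilon\,(Df)^W(a,v).$$
By (5), this says that $D(\iota f)=\iota(Df)$. This proves (2).

### Part (3)

A map of $\mathbf{Jn}(\mathbb X)$ is a down-closed compatible set $\mathfrak a$ of maps. Send it to $\bigvee_{f\in\mathfrak a}\iota f$. Composition, restriction, pairing, addition and $D$ all distribute over joins. So this is a restriction functor whose image is closed under these operations.

Suppose $\iota g\le\bigvee_{f\in\mathfrak a}\iota f$. For the trivial coverage, unions are computed pointwise. The generic element of $\iota(A,\bar g)$ therefore lies in the domain of a single $\iota f$ with $f\in\mathfrak a$. Then $g\le f$, so $g\in\mathfrak a$. Thus the join determines $\mathfrak a$, and the functor is faithful.

### Part (4)

For the join coverage, $\iota$ sends covers to unions, so it preserves joins.

A manifold is given by opens $U_i$ and partial isomorphisms $u_{ij}$ from $U_i$ to $U_j$ satisfying the cocycle conditions. The graphs of the $\iota u_{ij}$ form an equivalence relation on $\coprod\iota U_i$. Let $M$ be the quotient. The charts $\iota U_i$ are subobjects covering $M$, with the prescribed intersections.

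Each chart is étale. Indeed, an element of $M_W$ lies locally in some chart $j$. It then lies in chart $i$ exactly when its base point lies in the domain of $u_{ji}$.

Let $h:M\to N$ be a map, where $N$ has charts $V_l$. The image of the generic element of $\iota U_i$ lies locally in charts of $N$. Hence $\iota U_i\cap h^{-1}(\iota V_l)$ is locally given by an open. Since $\iota$ preserves joins, it is given by an open globally. By fullness, $h$ restricts there to $\iota h_{il}$ for a unique $h_{il}$.

The $h_{il}$ are compatible with the transition maps, and their domains cover each $U_i$. They therefore form a total morphism of atlases. Conversely, every such morphism glues to a unique $h$, and these constructions are mutually inverse.

By (5), $(-)^\Delta$ preserves colimits. So $M^\Delta$ is glued from the $\iota TU_i$ along the $\iota Tu_{ij}$. This is the tangent bundle of [CC].

### Part (5)

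We may assume that $\mathcal E$ is nontrivial. Suppose that $R\otimes W\cong\lim R\otimes W_j$ for a finite cone. The constant sheaf functor is left exact and conservative, so $W=\lim W_j$ as a vector space. Since $W$ is local, the diagram is connected.

Exact sequences of vector spaces split, so $V\otimes W=\lim V\otimes W_j$ for every module $V$. Thus Euclidean modules are microlinear.

For an étale $P\subseteq M$, the comparison map for $P$ is the pullback to $P$ of
$$M^{S_W}\to\lim M^{S_{W_j}},$$
which is a map over $M$ by connectedness. It follows that étale subobjects of microlinear objects are microlinear. It also follows that an object covered by étale microlinear subobjects is microlinear. ∎

## 5. Proof of Theorem B

Barr's theorem [MM, IX.9] provides a Boolean Grothendieck topos $\mathcal B$ and a conservative inverse image functor $p^*:\mathrm{Sh}(\mathcal C)\to\mathcal B$. Define
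$$\mathcal E^b=[\mathcal W_k,\mathcal B],\qquad \beta:\mathcal E\to\mathcal E^b,\qquad(\beta P)_W=p^*(P_W).$$
The functor $\beta$ is conservative and preserves finite limits and colimits. Equip $\mathcal E^b$ with the algebra $\beta R$.

The spectrum $\beta S_W$ is the functor $\mathcal W_k(W,-)$, with values regarded as constant objects of $\mathcal B$. Since $\otimes$ is the coproduct, (5) holds in $\mathcal E^b$ too. Thus $\beta$ preserves exponentiation by $S_W$. It consequently preserves Euclidean modules, étale monos and $D$. So $\mathcal E^b$ is a $k$-model, and $\beta$ induces a faithful differential functor preserving joins.

By (5), the étale subobjects of $Q\in\mathcal E^b$ are exactly the preimages of subobjects of $Q_k$ in $\mathcal B$. They are closed under unions and complements. Hence $\mathrm{Euc}(\mathcal E^b)$ has arbitrary joins and relative complements, so it is classical. Proposition 1 gives the remaining properties in A(1).

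Now use the join coverage. Recall from [CM] and [CCG, §6.1] that a map of $\mathbf{Cl}(\mathbb X)$ is a finite disjoint family of pieces $(f,f')$ with $f'\le f$, modulo the relations
$$(f,f')\equiv(fe,f'e)\sqcup(f,f'\vee fe)\ \ \text{(breaking)},\qquad(f,f)\equiv\emptyset\ \ \text{(collapse)}.$$
The universal property of $\mathbf{Cl}$ extends $\beta\iota$ to a restriction functor $\gamma$ with $\gamma(f,f')=\beta\iota f\setminus\beta\iota f'$.

The image of $\gamma$ is closed under the differential operations. We have $D\gamma(f,f')=\gamma(Df,Df')$ and
$$\gamma(f,f')+\gamma(g,g')=\gamma\big(f+g,\ (f'+g)\vee(f+g')\big),$$
and the same formula holds with pairing in place of addition.

It remains to show that $\gamma$ is faithful. Let $y(e)$ be the sheaf on $\mathcal C$ represented by $(A,e)$, and put $[e]=p^*y(e)$. The map $e\mapsto[e]$ is injective and preserves joins and finite meets.

Suppose that $\bigsqcup(f_i,f_i')$ and $\bigsqcup(g_j,g_j')$ have the same image. Let $e_{ij}$ be the largest restriction idempotent on which $f_i$ and $g_j$ are both defined and agree. It exists because $\mathbb X$ has joins. Let $\Lambda$ be the finite set consisting of the $e_{ij}$ and the domains of all $f_i,f'_i,g_j,g'_j$. For $I\subseteq\Lambda$, put
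$$u=\bigwedge I,\qquad u'=u\wedge\bigvee(\Lambda\setminus I).$$

Breaking along $\Lambda$ replaces each piece $(f,f')$ by the pieces $(fu,fu'\vee f'u)$, one for each $I$. Such a piece collapses unless $u\ne u'$, $\bar f\in I$ and $\overline{f'}\notin I$. In that case it equals $(fu,fu')$.

Suppose $u\neq u'$. The nonzero cell $[u]\setminus[u']$ lies in the domain of $\gamma(f,f')$ if the piece survives, and is disjoint from that domain otherwise. So, for each $I$, either no piece of either family survives, or exactly one piece of each does.

Suppose the survivors come from $f_i$ and $g_j$. Let $Q$ be the subsheaf of $y(1_A)$ on which these maps are defined and equal. They agree on the cell, so $[u]\le[u']\vee p^*Q$. By conservativity, $y(u)\le y(u')\vee Q$. Thus $u$ is covered by opens each lying below $u'$ or below $e_{ij}$, and so $u\le u'\vee e_{ij}$.

If $e_{ij}\notin I$, this forces $u=u'$, a contradiction. Hence $u\le e_{ij}$, and the two surviving pieces are equal. The two families are therefore equivalent. ∎

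## 6. Proof of Theorem C

An embedding identifies $A(Z)$ with $\mathcal F(\iota Z,\iota A)$. Necessity therefore follows from Proposition 1.

For sufficiency, take $\mathcal E$ from Theorem A with $k=\mathbb R$. Let $\mathcal G$ be the Cahiers topos [Du]. It is well adapted, and for a smooth manifold $M$ the set $\mathcal G(S_W,M)$ is its set of Weil $W$-points. In particular, $\mathcal G(S_W,R_{\mathcal G})=W$.

Let $G:\mathcal G\to\mathcal E$ send $P$ to the sheafification of $(Z,W)\mapsto\mathcal G(S_W,P)$. This functor is left exact and accessible, and $G(R_{\mathcal G})=R_{\mathcal E}$. It preserves open covers of manifolds, because a $W$-point lies in any open set containing its base point.

Form the Artin gluing $\mathcal F$, whose objects are triples $(Q\in\mathcal E,\ P\in\mathcal G,\ Q\to GP)$. This is a Grothendieck topos, with finite limits and colimits computed componentwise [SGA4, IV.9.5]. Its projections $i^*$ to $\mathcal E$ and $j^*$ to $\mathcal G$ have fully faithful right adjoints
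$$i_*Q=(Q,1,!),\qquad j_*P=(GP,P,\mathrm{id}).$$

Put $R_{\mathcal F}=j_*R_{\mathcal G}$. Both projections preserve the chosen ring, and hence its spectra. For $h\in\{i,j\}$ we therefore have
$$(h_*Y)^{S_W}\cong h_*(Y^{h^*S_W})=h_*(Y^{S_W}).$$
So both $h_*$ preserve Euclidean modules, étale monos, $(-)^\Delta$ and $D$. In particular, $\mathcal F$ is an $\mathbb R$-model.

Embed smooth manifolds in $\mathcal F$ through $j_*$. This is fully faithful and preserves the required limits. It preserves open covers because both of its components do. Thus $\mathcal F$ is well adapted, and $i_*\iota$ is the required embedding of $\mathbb X$.

Finally, suppose $R_{\mathcal F}$ sends a finite cone of Weil algebras to a limit. Taking global sections shows that the cone is a limit of vector spaces. Then $R_{\mathcal E}$ also sends it to a limit. It follows that $i_*$ preserves microlinear objects, and A(4) and A(5) give the assertion about manifolds. ∎

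## 7. Obstructions

### 7.1 A law of microlinear objects

In a tangent category, a *square* is a generalized element $\tau$ of $T^2M$. It has two boundary vectors $\partial_1\tau$ and $\partial_2\tau$. Synthetically these are $\tau(d,0)$ and $\tau(0,d)$. The two bundle structures on $T^2M$ give an addition $+_2$ on squares with the same $\partial_1$, and an addition $+_1$ on squares with the same $\partial_2$.

Let $e,f$ range over the edges of the complete graph on $\{1,\dots,5\}$. A *configuration* in $M$ consists of:

* a point $x$, and tangent vectors $a_e,b_e$ at $x$ for each edge $e$;
* for each of the 30 ordered pairs of disjoint edges, a square $\tau_{e,f}$ with $\partial_1\tau_{e,f}=a_e$ and $\partial_2\tau_{e,f}=b_f$.

For each edge $e$, with complementary vertices $l<m<n$, consider the equations
$$L_e:\ \tau_{e,lm}+_2\tau_{e,mn}=\tau_{e,ln},\qquad L'_e:\ \tau_{lm,e}+_1\tau_{mn,e}=\tau_{ln,e}.$$
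This gives twenty equations. The indexing is that of the deleted product of $K_5$, familiar from van Kampen's obstruction to planarity.

Let $R$ be a commutative ring in a topos, satisfying the Kock–Lawvere axiom for Weil $\mathbb Z$-algebras. These are the augmented algebras that are free of finite rank and have nilpotent augmentation ideal. We test microlinearity on these algebras. By extension of scalars, the corresponding hypotheses over a field imply those over $\mathbb Z$.

**Proposition 3.** For a configuration in a microlinear object $M$, the nineteen equations other than $L_{12}$ imply $L_{12}$.

*Proof.* Replacing $M$ by an exponential $M^Z$, we may assume that the configuration consists of global elements. Form a finite diagram with:

* one point;
* twenty pointed copies of $\Delta$, for the $a_e$ and $b_e$;
* thirty copies of $\Delta^2$, each receiving its two boundary copies of $\Delta$;
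* for each assumed equation, one copy of $\Delta\times\Delta(2)$ or $\Delta(2)\times\Delta$, receiving its three squares through the two axes and the diagonal of $\Delta(2)$.

By the definition of tangent addition, cocones to $M$ are exactly the configurations satisfying the nineteen equations.

Let $(W_j)$ be the corresponding diagram of Weil $\mathbb Z$-algebras, and let $W$ be its limit. Let $K$ be the colimit of the dual abelian groups $W_j^*$. Then
$$W=\mathrm{Hom}(K,\mathbb Z),\qquad\lim R\otimes W_j=\mathrm{Hom}(K,R).$$
The diagram is bigraded by the two coordinates of the squares. We show that $K$ is free. Clearly $K_{00}=\mathbb Zx$.

The group $K_{10}$ has generators $a_e$ and relations $a_{lm}+a_{mn}=a_{ln}$ for all triples. The group $K_{01}$ has the same presentation in the $b_e$, with the triple $345$ omitted. In either case, the triples containing $1$ reduce the generators to the four indexed by $12,13,14,15$. The map sending the generator $lm$ to $\delta_l-\delta_m\in\mathbb Z^5$, where the $\delta_l$ are the standard basis vectors, shows that these four are independent. So both groups are free, and $b_{34}+b_{45}=b_{35}$ holds in $K$.

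The group $K_{11}$ has generators $\tau_{e,f}$, with the linear forms of the nineteen equations as relations. For $e=\{i<j\}$, $f=\{l<m\}$ and remaining vertex $n$, put
$$\sigma_{e,f}=\operatorname{sgn}(i,j,l,m,n)\,\tau_{e,f}.$$
The sign is symmetric in $e$ and $f$. The relations become
$$L_e:\ \sum_f\sigma_{e,f}=0,\qquad L'_f:\ \sum_e\sigma_{e,f}=0.$$
The sum of all the $L_e$ equals the sum of all the $L'_f$. Hence the linear form of $L_{12}$ also holds in $K$.

Consider the graph whose vertices are the twenty relations and whose edges are the thirty generators. It is the bipartite double of the Petersen graph, so it is connected. Choose a spanning tree rooted at $L_{12}$. Working from the leaves, the nineteen relations eliminate the nineteen tree edges. Hence $K_{11}$ is free of rank 11.

Thus $W$ is a Weil $\mathbb Z$-algebra and $R\otimes W=\lim R\otimes W_j$. By microlinearity, the given configuration is the image of the canonical configuration in $S_W$ under a map $S_W\to M$.

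The object $S_W$ is microlinear, being an equalizer of maps between powers of $R$. Under the inclusion $S_W\subseteq K\otimes R$, its canonical squares are
$$(d_1,d_2)\mapsto x+d_1a_e+d_2b_f+d_1d_2\tau_{e,f}.$$
These satisfy $L_{12}$, by the two relations just derived in $K$. Maps between microlinear objects preserve $+_2$, so $L_{12}$ holds in $M$. ∎

### 7.2 A tangent category violating the law

Let $H=\{v\in\mathbb R^5:\sum v_i=0\}$. For $J\subseteq\{1,\dots,5\}$, let $H_J$ be the subspace of vectors supported in $J$. Define functions $t_J:H_J\times H_{J^c}\to\mathbb R$ by setting $t_J=0$ for $J\ne\{1,2\}$, and
$$t_{\{1,2\}}(v,w)=\begin{cases}v_1w_3&\text{if }w_5=0,\\0&\text{otherwise.}\end{cases}$$
Each $t_J$ vanishes when either argument is zero.

**Lemma 4.** The difference $t_J-t_{J'}$ is bilinear on the common domain.

*Proof.* It suffices to take $J=\{1,2\}\ne J'$. One factor of the common domain is zero unless $J'=\{1,2,n\}$. For $n=5$ the difference is $v_1w_3$. For $n=3$ or $4$ it is zero. ∎

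Let $\mathcal W^+$ have the objects of $\mathcal W_{\mathbb N}$ with scalars extended to $\mathbb R_{\ge0}$, and all $\mathbb R_{\ge0}$-algebra maps. Implication (3) still holds in $\mathcal W^+$.

Let $F(W)$ be the set of triples
$$\Big(v=\sum v_\mu\mu,\quad w=\sum w_\mu\mu,\quad z=\sum z_\mu\mu\Big),\qquad v_\mu,w_\mu\in H,\quad z_\mu\in\mathbb R,$$
such that $v_\mu$ and $w_\nu$ have disjoint supports whenever $\mu\nu\ne0$.

Fix such a triple, a map $\varphi:W\to W'$ with coefficients $c_{\mu\mu'}$, and an ordered pair $(\mu',\nu')$ with $\mu'\nu'\ne0$. Call $J$ *admissible* if:

* $v_\mu\in H_J$ whenever $c_{\mu\mu'}\ne0$;
* $w_\nu\in H_{J^c}$ whenever $c_{\nu\nu'}\ne0$.

By (3), the union of the supports of these $v_\mu$ is admissible. For an admissible $J$, put
$$\kappa^\varphi_{\mu',\nu'}=\sum_{\mu,\nu}c_{\mu\mu'}c_{\nu\nu'}\,t_J(v_\mu,w_\nu)-t_J\big((\varphi v)_{\mu'},(\varphi w)_{\nu'}\big),$$
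omitting terms with zero coefficient. By Lemma 4, this is independent of $J$. Define
$$F\varphi(v,w,z)=\Big(\varphi v,\ \varphi w,\ \varphi z+\sum_{\mu'\nu'\ne0}\kappa^\varphi_{\mu',\nu'}\,\mu'\nu'\Big).$$
The existence of admissible sets shows that this triple lies in $F(W')$.

**Lemma 5.** $F:\mathcal W^+\to\mathbf{Set}$ is a functor.

*Proof.* For an identity map, $\kappa=0$. Let $\psi:W'\to W''$ have coefficients $c'$. Fix $(\mu'',\nu'')$ with nonzero product, and choose $J$ admissible there for $\psi\varphi$.

All coefficients are nonnegative. So $J$ is admissible for $\varphi$ at every $(\mu',\nu')$ with $c'_{\mu'\mu''}c'_{\nu'\nu''}\ne0$; these pairs have nonzero product by (3). It is also admissible for $\psi$ at $(\mu'',\nu'')$, applied to $F\varphi(v,w,z)$.

Compute every $\kappa$ using this one $J$. The intermediate terms cancel, leaving
$$\sum_{\mu',\nu'}c'_{\mu'\mu''}c'_{\nu'\nu''}\,\kappa^\varphi_{\mu',\nu'}+\kappa^\psi_{\mu'',\nu''}=\kappa^{\psi\varphi}_{\mu'',\nu''}.$$
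Multiplying by $\mu''\nu''$ and summing gives $F\psi\circ F\varphi=F(\psi\varphi)$. ∎

Let $\mathcal T$ be the full subcategory of $[\mathcal W^+,\mathbf{Set}]$ on the finite products of functors $F(-\otimes W)$. The category $\mathcal W_{\mathbb N}$ acts on it by $W*P=P(-\otimes W)$.

We use Leung's theorem [Le, Theorem 14.1], in the form stated in [Ga, §2]. An action of $\mathcal W_{\mathbb N}$ gives a tangent structure with $T=W_1*(-)$ provided each $(-)*P$ preserves the following limits, for all $W$:

* the presentation of $W_n\otimes W$ as the $n$-fold fibre product of $W_1\otimes W$ over $W$;
* the equalizer $W_2\otimes W\to E_2\otimes W\rightrightarrows E_1\otimes W$.

In the equalizer, the first map sends $x_1\mapsto\varepsilon_1\varepsilon_2$ and $x_2\mapsto\varepsilon_1$. The parallel maps both kill $\varepsilon_1$, and send $\varepsilon_2$ to $\varepsilon$ and to $0$ respectively.

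**Lemma 6.** $\mathcal T$ is a tangent category whose tangent bundles are naturally real vector bundles.

*Proof.* It suffices to show that $F$ preserves the listed limits. Every map in these diagrams sends monomials to monomials or to zero, and is injective on the monomials it does not kill. For such a map $\kappa=0$, so $F$ acts coefficientwise. Only the support conditions need checking.

In $W_n\otimes W$, monomials involving different $x_i$ have product zero. The support conditions are therefore exactly those of the $n$ projections.

In the second diagram, a triple is equalized exactly when its coefficients vanish on the monomials containing $\varepsilon_2$ but not $\varepsilon_1$. The remaining monomials come from $W_2\otimes W$. Its map to $E_2\otimes W$ is injective, so it preserves and reflects the vanishing of products. The support conditions again agree.

The maps $\varepsilon\mapsto c\varepsilon$, together with tangent addition, make each fibre of $F(E_1\otimes W)\to F(W)$ an $\mathbb R_{\ge0}$-module. This structure comes from $\mathcal W^+$, so it is natural with respect to maps of $\mathcal T$.

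To find the negative of an element $(v,w,z)$ of a fibre, negate the coefficients of $v$ and $w$ on the monomials containing $\varepsilon$. This leaves all supports unchanged. The correction $\kappa$ in the sum does not depend on the third components. We can therefore choose the $\varepsilon$-part of the new third component so that the sum is the zero vector. Each fibre is thus a group, and hence a real vector space. ∎

**Lemma 7.** The object $F$ has a configuration that satisfies every equation except $L_{12}$, and fails $L_{12}$.

*Proof.* Maps $1\to T^nF$ are elements of $F(E_n)$. Put $r_{ij}=\delta_i-\delta_j$ for $i<j$, and set
$$a_e=(r_e\varepsilon,0,0),\qquad b_f=(0,r_f\varepsilon,0),\qquad\tau_{e,f}=(r_e\varepsilon_1,\ r_f\varepsilon_2,\ 0).$$

The left side of $L_e$ is the image of $(r_e\varepsilon_1,\ r_{lm}x_1+r_{mn}x_2,\ 0)$ under $x_1,x_2\mapsto\varepsilon_2$. The set $J=e$ is admissible at $(\varepsilon_1,\varepsilon_2)$, and the pair $(\varepsilon_2,\varepsilon_1)$ contributes nothing. The image is therefore $(r_e\varepsilon_1,\ r_{ln}\varepsilon_2,\ \kappa\,\varepsilon_1\varepsilon_2)$, where
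$$\kappa=t_e(r_e,r_{lm})+t_e(r_e,r_{mn})-t_e(r_e,r_{ln}).$$
For $e\ne12$ this is zero. For $e=12$ it is $1+0-0=1$.

For $L'_e$, the same computation uses the three-element set $J=e^c$, for which $t_J=0$. ∎

*Proof of Theorem D.* A strong tangent functor preserves configurations and both additions of squares. Suppose such a functor sends $\mathcal T$ to microlinear objects. By Proposition 3, it identifies the two sides of $L_{12}$ for the configuration of Lemma 7. These are distinct maps $1\to T^2F$, so the functor is not faithful. ∎

### 7.3 The restriction on Weil algebras is necessary

**Proposition 8.** There is a small DRC with negatives that has no faithful differential functor into the modules of an $\mathbb N$-model that are Euclidean also for $\mathbb N[t]/(t^3)$.

*Proof.* Take the Faà di Bruno category [CS] over finite $\mathbb F_2$-vector spaces and arbitrary functions. Its maps are all sequences $f_n(a;v_1,\dots,v_n)$ that are symmetric and additive in each $v_i$. The zeroth component of $f^{(n)}$ is $f_n$. Choose $f$ on $\mathbb F_2$ with $f_2(a;u,v)=uv$. Then the map $(a,v)\mapsto f^{(2)}(a;v,v)$ is nonzero.

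The image of $\mathbb F_2$ under a differential functor is a module $V$ with $2V=0$. By the extra Euclidean hypothesis, the image $g$ of $f$ satisfies $g(a+tv)=c_0+tc_1+t^2c_2$ whenever $t^3=0$. Put $t=d_1+d_2$ with $d_1,d_2\in\Delta$. Comparing coefficients of $d_1d_2$ gives $g^{(2)}(a;v,v)=2c_2=0$. So the functor is not faithful. ∎

## References

* [CC] J. R. B. Cockett, G. S. H. Cruttwell, *Differential structure, tangent structure, and SDG*, Appl. Categ. Structures 22 (2014).
* [CCG] J. R. B. Cockett, G. S. H. Cruttwell, J. D. Gallagher, *Differential restriction categories*, Theory Appl. Categ. 25 (2011); arXiv:1208.4068.
* [CGM] G. Cruttwell, J. Gallagher, B. MacAdam, *Towards formalizing and extending differential programming using tangent categories*, ACT 2019.
* [CM] J. R. B. Cockett, E. Manes, *Boolean and classical restriction categories*, Math. Structures Comput. Sci. 19 (2009).
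* [Cr] G. S. H. Cruttwell, *Cartesian differential categories revisited*, arXiv:1208.4070.
* [CS] J. R. B. Cockett, R. A. G. Seely, *The Faà di Bruno construction*, Theory Appl. Categ. 25 (2011).
* [Du] E. Dubuc, *Sur les modèles de la géométrie différentielle synthétique*, Cahiers Topologie Géom. Différentielle 20 (1979).
* [Ga] R. Garner, *An embedding theorem for tangent categories*, Adv. Math. 323 (2018); arXiv:1704.08386.
* [GL] R. Garner, J.-S. P. Lemay, *Cartesian differential categories as skew enriched categories*, arXiv:2002.02554.
* [Gr] M. Grandis, *Cohesive categories and manifolds*, Ann. Mat. Pura Appl. 157 (1990).
* [Ko] A. Kock, *Synthetic Differential Geometry*, 2nd ed., Cambridge University Press, 2006.
* [Le] P. Leung, *Classifying tangent structures using Weil algebras*, Theory Appl. Categ. 32 (2017).
* [Li] D. Lin, *Presheaves over a join restriction category*, arXiv:1801.07390.
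* [MM] S. Mac Lane, I. Moerdijk, *Sheaves in Geometry and Logic*, Springer, 1992.
* [MR] I. Moerdijk, G. Reyes, *Models for Smooth Infinitesimal Analysis*, Springer, 1991.
* [SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, vol. 1, Springer, 1972.
* [We] A. Weil, *Théorie des points proches sur les variétés différentiables*, Colloque de Géométrie Différentielle, Strasbourg, 1953.
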